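\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{define}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\leb}{\mathcal{L}}

\title{Non-rectifiable Delone sets under arbitrary Lipschitz bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $d\geq 2$ there is a Delone set in $\R^d$ with no Lipschitz bijection to $\Z^d$ and none from $\Z^d$. This answers a question of Viera and removes the hypothesis on the inverse from a theorem of Bhat and Dymond. The set can be taken to be a repetitive cut-and-project set. We also show that every Delone set has a counterpart with no Lipschitz bijection in either direction, and that the Lipschitz condition is the exact threshold for these phenomena on the scale of homogeneous mappings.
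\end{abstract}

\section{Introduction}
All Delone sets in $\R^d$ are quasi-isometric to one another, but for $d\geq2$ they can be told apart by the regularity of the bijections between them. The first result of this kind is due to Burago and Kleiner \cite{BK} and McMullen \cite{McM}, who settled a problem of Furstenberg and Gromov by finding Delone sets with no bi-Lipschitz bijection to $\Z^d$. Magazinov \cite{Mag} showed that there are continuum many bi-Lipschitz classes, and Cortez and Navas \cite{CN} gave repetitive examples. Recently Haynes \cite{H1} found a planar cut-and-project set which is not bi-Lipschitz equivalent to $\Z^2$.

These results need control of both the bijection and its inverse. Viera \cite{Viera} asked what happens when the second requirement is dropped.

\begin{question}\label{q:viera}
Let $d\geq 2$. Is there a Delone set in $\R^d$ which cannot be mapped onto $\Z^d$ by a Lipschitz bijection?
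\end{question}

The analogous problem for finite sets, due to Feige, was solved by Dymond, Kalu\v{z}a and Kopeck\'a \cite{DKK}. For Delone sets, Viera excluded Lipschitz bijections satisfying a co-uniform continuity condition. The strongest earlier result that we know of is the main theorem of Bhat and Dymond \cite{BD}, who record Question~\ref{q:viera} as open. A bijection $f$ is \emph{co-Lipschitz at $f(x)$} if there is $C$ with $\|y-x\|\leq C\|f(y)-f(x)\|$ for all $y$. They construct a Delone set such that no Lipschitz bijection to or from $\Z^d$ is co-Lipschitz at any point. Our main result needs no assumption on the inverse.

\begin{thm}\label{thm:main}
Let $d\geq2$. There is a Delone set $Y\subset\R^d$ for which there is no Lipschitz bijection $Y\to\Z^d$ and no Lipschitz bijection $\Z^d\to Y$.
\end{thm}

We prove this in two stronger forms. The first uses the following notions.

\begin{define}
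Delone sets $X,Y\subset\R^d$ are \emph{incompatible} if there is no uniformly discrete set $Z\subset\R^d$ admitting Lipschitz bijections $X\to Z$ and $Y\to Z$.
\end{define}

Taking $Z=X$ or $Z=Y$ shows that incompatible sets admit no Lipschitz bijection in either direction.

\begin{define}
Let $\alpha\in\R^d$ be such that $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\mathbb{Q}$. Let $\T=\R/\Z$, define $\theta\colon\Z^d\to\T$ by $\theta(z)=\langle\alpha,z\rangle+\Z$, and put $\Lambda_\alpha(W)=\theta^{-1}(W)$ for $W\subseteq\T$. A non-empty set $W\subsetneq\T$ is a \emph{regular window} if it is the closure of its interior and $\partial W$ is countable and disjoint from $\theta(\Z^d)$.
\end{define}

Up to a linear map and a bounded displacement, $\Lambda_\alpha(W)$ is the codimension one cut-and-project set with slope $\alpha$ and window $W$; compare \cite[Section 2]{H1}.

\begin{thm}\label{thm:model}
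Let $d\geq2$ and let $1,\alpha_1,\dots,\alpha_d$ be linearly independent over $\mathbb{Q}$. There are continuum many regular windows $W$ such that the sets $\Lambda_\alpha(W)$ are pairwise incompatible and are all incompatible with $\Z^d$. Each of these sets is a repetitive Delone set with uniform patch frequencies.
\end{thm}

This also strengthens the theorem of Haynes \cite{H1}, which uses the same class of windows and excludes bi-Lipschitz bijections for $d=2$ and specially constructed $\alpha$. In the plane the window cannot be an interval, by \cite{H2}. The second form of Theorem~\ref{thm:main} replaces the lattice by an arbitrary Delone set.

\begin{thm}\label{thm:any}
Let $d\geq2$. For every Delone set $X\subset\R^d$ there is a Delone set $Y\subseteq\Z^d$ with no Lipschitz bijection $Y\to X$ and no Lipschitz bijection $X\to Y$.
\end{thm}

Theorem~\ref{thm:main} is not a reformulation of the theorem of \cite{BD}: a set can satisfy the conclusion of the latter and still be mapped onto $\Z^d$ by a Lipschitz bijection.

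\begin{thm}\label{thm:strict}
Let $d\geq2$. There is a Delone set $Y\subset\R^d$ such that Lipschitz bijections $Y\to\Z^d$ exist, none of them is co-Lipschitz at any point, and there is no Lipschitz bijection $\Z^d\to Y$.
\end{thm}

In particular, Lipschitz rectifiability does not imply bi-Lipschitz rectifiability, a point also raised in \cite{Viera}. Finally, we determine how far the Lipschitz condition in Theorem~\ref{thm:main} can be relaxed on the scale introduced in \cite{McM,DK}. We use the conventions of \cite{BD}.

\begin{define}
Let $\omega\colon[0,2)\to[0,\infty)$ be non-decreasing with $\omega(0)=0$. A mapping $f$ on $X\subseteq\R^d$ is \emph{$\omega$-homogeneous} if there is $c>0$ such that $\|f(x)-f(y)\|\leq cR\,\omega(\|x-y\|/R)$ for all $R>0$ and $x,y\in X\cap B(0,R)$.
\end{define}

\begin{thm}\label{thm:sharp}
Let $d\geq2$ and let $\omega$ be as above. If $\omega(t)/t\to\infty$ as $t\to0^+$, then for any Delone sets $X,Y\subset\R^d$ there is an $\omega$-homogeneous bijection $X\to Y$. Otherwise, some Delone set in $\R^d$ has no $\omega$-homogeneous bijection to or from $\Z^d$.
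\end{thm}

The two-sided problem behaves differently. Dymond and Kalu\v{z}a \cite{DK} show that for $\omega(t)=t(\log\frac1t)^{\alpha_0(d)}$ near $0$, one cannot always make both $f$ and $f^{-1}$ $\omega$-homogeneous.

\medskip
The method of \cite{BK,McM,DKK,BD} is to rescale a bijection and pass to a limit $F$ solving $F\#(\rho\leb)=\leb$, where $\rho$ describes the distribution of the Delone set. With no control on the inverse, only the inequality $F\#(\rho\leb)\leq\leb$ survives, because points from far away may be mapped into the region under observation. This is the loss of mass discussed in \cite{Viera}, and the proof of Theorem~\ref{thm:strict} shows that it can cancel the irregularity of $\rho$ completely. We recover the lost mass and control its shape, in three steps.
\begin{enumerate}[(A)]
\item The lost mass comes from boundedly many distant regions. Rescaling around all of them gives an exact equation with finitely many pushforward measures.
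\item There is a density $\rho$ whose irregularity cannot be cancelled, in such an equation, by locally constant densities or by further copies of $\rho$.
\item There are Delone sets which, at suitable scales and around \emph{every} point, look either locally constant or like a copy of $\rho$.
\end{enumerate}

\begin{define}\label{def:limit}
For a uniformly discrete set $X\subset\R^d$, $x\in\R^d$ and $T>0$ let
\[
\mu(X,x,T)=T^{-d}\sum_{p\in X}\delta_{(p-x)/T}.
\]
A \emph{scaled sequence} $(X_n,T_n)$ consists of numbers $T_n\to\infty$ and Delone sets $X_n$ which have bounded covering radii and are all $s$-separated for some $s>0$. A density $\sigma$ is a \emph{limit density} of $(X_n,T_n)$ if, for some points $x_n\in\R^d$, a subsequence of $\mu(X_n,x_n,T_n)$ converges vaguely to $\sigma\leb$. A density is \emph{flat} if it is locally constant on a dense open subset of $\R^d$.
\end{define}

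\subsection{Structure of the paper}
Step (A) is the following theorem, proved in Section~\ref{sec:sheets}.

\begin{thm}\label{thm:sheets}
Let $(X_n,T_n)$ be a scaled sequence, $s,L>0$, and let $f_n\colon X_n\to Z_n$ be $L$-Lipschitz bijections onto $s$-separated sets $Z_n\subset\R^d$. Suppose that $x_n\in X_n$ and that, vaguely,
\[
\mu(X_n,x_n,T_n)\to\sigma_1\leb,\qquad \mu(Z_n,f_n(x_n),T_n)\to\tau\leb .
\]
Then there are $k\in\N$, limit densities $\sigma_2,\dots,\sigma_k$ of $(X_n,T_n)$ and Lipschitz regular mappings $F_1,\dots,F_k\colon\R^d\to\R^d$ such that $F_1(0)=0$ and
\[
\sum_{i=1}^kF_i\#(\sigma_i\leb)=\tau\leb\qquad\text{on }B(0,1).
\]
If there is $R$ with $f_n^{-1}(B(f_n(x_n),T_n))\subseteq B(x_n,RT_n)$ for all $n$, then we may take $k=1$.
\end{thm}

Step (B) is carried out in Section~\ref{sec:density}. Throughout, $Q=(0,1)^d$.

\begin{thm}\label{thm:density}
Let $d\geq2$. There is a measurable $\varphi\colon\R^d\to[0,1]$, vanishing outside $Q$, such that the following hold whenever $a>b>0$, $\rho=a-b\varphi$ and $F_1,\dots,F_k,G_1,\dots,G_l\colon\R^d\to\R^d$ are Lipschitz regular.
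\begin{enumerate}[(i)]
\item Suppose that $F_1(0)=0$ and $\sigma_1=\rho$, that each of the densities $\sigma_2,\dots,\sigma_k$ is flat or a translate of $\rho$, and that $\tau_1,\dots,\tau_l$ are flat densities. Then the measures $\sum_iF_i\#(\sigma_i\leb)$ and $\sum_jG_j\#(\tau_j\leb)$ do not agree on $B(0,1)$.
\item If $\sum_iF_i\#(\sigma_i\leb)=\rho\leb$ on $B(0,1)$ for some densities with $0<m\leq\sigma_i\leq M$, then $\frac{a}{a-b}\leq\frac Mm$.
\end{enumerate}
\end{thm}

Section~\ref{sec:sets} contains step (C) and the proofs of Theorems~\ref{thm:model} and~\ref{thm:any}, each of which implies Theorem~\ref{thm:main}. The bijections required for Theorems~\ref{thm:strict} and~\ref{thm:sharp} are constructed in Section~\ref{sec:fold}.

\subsection{Notation and preliminaries}
\paragraph{Sets and measures}
We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the Euclidean norm and $e_1$ for the first coordinate vector. Balls are open, and cubes are closed with sides parallel to the axes. A set is \emph{$s$-separated} if distinct points of it are at distance at least $s$, and \emph{uniformly discrete} if this holds for some $s>0$. A \emph{Delone set} is a uniformly discrete $X\subset\R^d$ whose \emph{covering radius} $\sup_u\operatorname{dist}(u,X)$ is finite.

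Lebesgue measure is denoted by $\leb$. A \emph{density} is a bounded measurable function $\R^d\to[0,\infty)$, considered up to null sets. We put $\sigma\leb(A)=\int_A\sigma\,d\leb$ and $F\#\mu(A)=\mu(F^{-1}(A))$. Convergence of measures is always vague, that is, tested against $C_c(\R^d)$. On Radon measures this convergence is metrisable. The following facts are immediate from vague compactness and from counting points in cubes. In each, $T_n\to\infty$ and the points $x_n$ are arbitrary.
\begin{enumerate}[(L1)]
\item If the sets $X_n$ are $s$-separated, then $\mu(X_n,x_n,T_n)$ has a convergent subsequence. Every subsequential limit is of the form $\sigma\leb$ with $\sigma\leq M(d,s)$. If the covering radii are at most $R$, then also $\sigma\geq m(d,R)>0$.
\item If $\mu(X_n,x_n,T_n)\to\sigma\leb$ and $(x_n'-x_n)/T_n\to v$, then $\mu(X_n,x_n',T_n)\to\sigma(\cdot+v)\leb$.
\item If $D_n$ is $s_n$-separated and $s_n\to\infty$, then $\mu(D_n,x_n,T_n)\to0$.
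\end{enumerate}
A set $\Gamma\subseteq\Z^d$ has \emph{uniform density} $b$ if $\mu(\Gamma,x_n,T_n)\to b\leb$ for all choices of $x_n$ and $T_n\to\infty$.

\begin{lemma}\label{lem:encode}
Let $\varphi\colon\R^d\to[0,1]$ be measurable and vanish outside $Q$.
\begin{enumerate}[(i)]
\item There are finite unions of cubes $E_n\subseteq[0,1]^d$ with $1_{E_n}\leb\to\varphi\leb$.
\item If $\Gamma\subseteq\Z^d$ has uniform density $b$, then there are sets $P_T\subseteq\Gamma\cap[0,T]^d$, $T\in\N$, with $\mu(P_T,0,T)\to b\varphi\leb$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide $[0,1]^d$ into $n^d$ equal cubes and replace each such cube $S$ by the concentric cube of measure $\int_S\varphi$. The union $E_n$ satisfies (i), by uniform continuity of test functions. Since $\partial E_n$ is null, $\mu(\Gamma\cap TE_n,0,T)\to b1_{E_n}\leb$ as $T\to\infty$. So (ii) holds for $P_T=\Gamma\cap TE_{n(T)}$ if $n(T)\to\infty$ slowly enough.
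\end{proof}

\paragraph{Mappings}
A Lipschitz mapping is \emph{Lipschitz regular} if there is $C$ such that the preimage of every ball of radius $r$ is covered by $C$ balls of radius $Cr$. We use two known results.

\begin{lemma}[{\cite[Lemma 12.6]{DS}}]\label{lem:DS}
If $F\colon\R^d\to\R^d$ is Lipschitz and $F\#\leb\leq C\leb$ for some $C$, then $F$ is Lipschitz regular.
\end{lemma}

\begin{prop}[{\cite[Proposition 2.15]{DKK}}]\label{prop:DKK}
Let $U\subseteq\R^d$ be non-empty and open and let $F\colon\overline U\to\R^d$ be Lipschitz regular. Then there is a non-empty open subset $O$ of $\R^d$, contained in $F(\overline U)$, such that $F^{-1}(O)$ is a union of finitely many disjoint open sets, each mapped onto $O$ by $F$ as a bi-Lipschitz homeomorphism.
\end{prop}

\section{Proof of Theorem \ref{thm:sheets}}\label{sec:sheets}
The bound on $k$ below comes from the volume count behind Lemma~\ref{lem:DS}, which was applied to bijections of Delone sets in \cite{Viera}.

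\begin{proof}[Proof of Theorem \ref{thm:sheets}]
Translating $Z_n$, we may assume that $f_n(x_n)=0$. A \emph{$k$-system} consists of an infinite set $N\subseteq\N$ and points $x_n^1=x_n,x_n^2,\dots,x_n^k\in X_n$, $n\in N$, such that
\[
\|f_n(x_n^i)\|<T_n\quad\text{for all }i,\qquad \|x_n^i-x_n^j\|/T_n\to\infty\quad\text{for }i\neq j.
\]
A $1$-system exists. Given a $k$-system and a large $n\in N$, the balls $B(x_n^i,T_n)$ are disjoint and each contains at least $cT_n^d$ points of $X_n$. The injection $f_n$ sends all these points into $Z_n\cap B(0,(L+1)T_n)$, which has at most $CT_n^d$ elements. Here $c,C>0$ do not depend on the system, so $k\leq C/c$.

Fix a system with $k$ maximal. Under the last hypothesis of the theorem there is no $2$-system, so in that case $k=1$. In general, there is $R$ such that
\begin{equation}\label{eq:cover}
f_n^{-1}(B(0,T_n))\subseteq\bigcup_{i=1}^kB(x_n^i,RT_n)\qquad\text{for all }n\in N.
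\end{equation}
Indeed, the sets on the left are finite. If there were no such $R$, then along a subsequence they would contain points $x_n^{k+1}$ with $\min_{i\leq k}\|x_n^{k+1}-x_n^i\|/T_n\to\infty$, giving a $(k+1)$-system.

By Kirszbraun's theorem, $f_n$ has an $L$-Lipschitz extension $\bar f_n\colon\R^d\to\R^d$. Put
\[
F_{n,i}(u)=\bar f_n(x_n^i+T_nu)/T_n,\qquad \mu_{n,i}=\mu(X_n,x_n^i,T_n).
\]
The mappings $F_{n,i}$ are $L$-Lipschitz, with $\|F_{n,i}(0)\|<1$ and $F_{n,1}(0)=0$. By the Arzel\`a--Ascoli theorem and (L1), we may pass to a subsequence along which $F_{n,i}\to F_i$ locally uniformly and $\mu_{n,i}\to\sigma_i\leb$ for every $i\in[k]$.

Let $\psi,\chi\in C_c(\R^d)$ satisfy $\psi\geq0$, $0\leq\chi\leq1$ and $\chi=1$ on $B(0,R)$. Then
\begin{equation}\label{eq:count}
\sum_{i=1}^k\int\chi\cdot(\psi\circ F_{n,i})\,d\mu_{n,i}
=T_n^{-d}\sum_{p\in X_n}w_n(p)\,\psi\Big(\frac{f_n(p)}{T_n}\Big),
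\quad\text{where }w_n(p)=\sum_{i=1}^k\chi\Big(\frac{p-x_n^i}{T_n}\Big).
\end{equation}
For large $n$ the terms of $w_n$ have disjoint supports. Hence $w_n\leq1$, and by \eqref{eq:cover} we have $w_n(p)=1$ whenever $\|f_n(p)\|<T_n$. As $f_n$ is a bijection, \eqref{eq:count} is then at most $\int\psi\,d\mu(Z_n,0,T_n)$, with equality if $\psi$ is supported in $B(0,1)$.

The integrands in \eqref{eq:count} converge uniformly and are supported in a fixed compact set, on which the measures $\mu_{n,i}$ are uniformly bounded. Letting $n\to\infty$, and then letting $\chi$ increase to $1$, we obtain
\[
\sum_{i=1}^k\int(\psi\circ F_i)\,\sigma_i\,d\leb\leq\int\psi\,\tau\,d\leb,
\]
again with equality if $\psi$ is supported in $B(0,1)$. Thus $\sum_iF_i\#(\sigma_i\leb)\leq\tau\leb$ on $\R^d$, with equality on $B(0,1)$. By (L1), $\tau$ is bounded and each $\sigma_i$ is bounded away from zero. So each $F_i$ is Lipschitz regular by Lemma~\ref{lem:DS}.
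\end{proof}

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}
From now on $d\geq2$. The first two lemmas are a version of the stretching argument of Burago and Kleiner \cite{BK}, which was extended to finite families of bi-Lipschitz mappings in \cite{DKK} and to families of Lipschitz mappings by Tak\'a\v{c} \cite{Tak}. We prove them in the form we need.

\begin{lemma}\label{lem:rows}
Let $U\subset\R^d$ be a ball, $L\geq1$ and $\varepsilon\in(0,1)$. There are a Borel set $E\subseteq U$ and a finite family $\mathcal P$ of pairs $(S,S')$ of cubes in $U$, with $S'$ a translate of $S$, such that:
\begin{enumerate}[(i)]
\item $\leb(S\setminus E)\leq\varepsilon\leb(S)$ and $\leb(S'\cap E)\leq\varepsilon\leb(S)$ for all $(S,S')\in\mathcal P$;
\item for every $L$-Lipschitz mapping $H$ from $U$ to a Euclidean space there are a pair $(S,S+v)\in\mathcal P$, of sidelength $r$ say, and a vector $w$ such that $\|H(x+v)-H(x)-w\|\leq\varepsilon r$ for all $x\in S$.
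\end{enumerate}
\end{lemma}
\begin{proof}
Fix an integer $K\geq4L\sqrt d/\varepsilon$ and put $\kappa=\varepsilon^2/(8K^d)$. Fix integers $N\geq1+6L^2\sqrt d/\kappa$ and $G>L^2/\kappa$. The \emph{row} with corner $p$ and width $r$ consists of the cubes $S_j=p+jre_1+[0,r]^d$, $0\leq j\leq N-1$. Its \emph{marked points} are
\[
z+jre_1,\qquad z\in p+\tfrac rK\{0,\dots,K-1\}^d,\quad 0\leq j\leq N-2.
\]
Given a multiple $M$ of $K$, its \emph{children} are the rows of width $r/(MN)$ with corners $x+\frac{ir}{M}e_1$, where $x$ is marked and $0\leq i\leq M-1$. They lie inside $\bigcup_jS_j$. Their total measure is at most $K^dN^2M(r/(MN))^d$, which tends to $0$ as $M\to\infty$ because $d\geq2$.

After a translation we may assume that $0\in U$. Let generation $0$ be a single row in $U$ with corner $0$. For $g<G$, let generation $g+1$ consist of the children of all rows of generation $g$, for a common value $M=M_g$. By induction, the rows of generation $g$ have a common width $r_g$ and corners in $r_g\Z^d$. Let $A_g$ be their union, so that $A_{g+1}\subseteq A_g$. We choose $M_g$ so large that $\leb(A_{g+1})\leq\varepsilon r_g^d$. Put
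\[
E=\bigcup_{g<G}\{x\in A_g\setminus A_{g+1}:\lfloor x_1/r_g\rfloor\text{ is even}\}.
\]
Let $\mathcal P$ consist of all pairs of consecutive cubes in rows of generations $g<G$, ordered so that $\lfloor x_1/r_g\rfloor$ is even in the interior of the first cube. Then (i) holds.

Suppose that (ii) fails for $H$. Note that the condition in (ii) does not depend on the order of the two cubes. Define the \emph{stretch} of the row with corner $p$ and width $r$ to be $\|w\|/r$, where $w=(H(p+Nre_1)-H(p))/N$. Every stretch is at most $L$.

Consider a row of generation $g<G$. Write $\Delta(x)=H(x+re_1)-H(x)$, and let $\mathbb E$ denote the average over the marked points. For each $j\leq N-2$ some $x\in S_j$ has $\|\Delta(x)-w\|>\varepsilon r$. Since $\Delta$ is $2L$-Lipschitz, one of the $K^d$ marked points $z+jre_1$ has $\|\Delta-w\|\geq\varepsilon r/2$. Hence $\mathbb E\|\Delta-w\|^2\geq2\kappa r^2$. On the other hand, for each $z$ the sum
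\[
\sum_{j=0}^{N-2}\big(\Delta(z+jre_1)-w\big)=\big[H(z+(N-1)re_1)-H(p+Nre_1)\big]-\big[H(z)-H(p)\big]+w
\]
has norm at most $3L\sqrt d\,r$. Therefore
\[
\mathbb E\|\Delta\|^2=\|w\|^2+2\langle w,\mathbb E(\Delta-w)\rangle+\mathbb E\|\Delta-w\|^2
\geq\|w\|^2-\frac{6L^2\sqrt d\,r^2}{N-1}+2\kappa r^2\geq\|w\|^2+\kappa r^2 .
\]
Choose a marked point $x$ with $\|\Delta(x)\|^2\geq\|w\|^2+\kappa r^2$. By the triangle inequality, one of the $M$ children along $[x,x+re_1]$ has stretch at least $\|\Delta(x)\|/r$. Its squared stretch exceeds that of its parent by at least $\kappa$. After $G$ steps we reach a row of stretch greater than $L$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:volume}
Let $S$ be a cube of sidelength $r$, $\varepsilon\in(0,1)$, and let $h,h'\colon S\to\R^d$ be $k$-Lipschitz injections with $\|h-h'\|\leq\varepsilon r$ on $S$. Then $|\leb(h(S))-\leb(h'(S))|\leq C(d,k)\,\varepsilon\leb(S)$.
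\end{lemma}
\begin{proof}
Let $y\in h(S)$ be at distance more than $\varepsilon r$ from $h(\partial S)$. As $h$ is a continuous injection, its Brouwer degree at $y$ is $\pm1$. The linear homotopy from $h$ to $h'$ avoids $y$ on $\partial S$, so $h'$ has the same degree and $y\in h'(S)$. Thus $h(S)\setminus h'(S)$ lies within distance $\varepsilon r$ of $h(\partial S)$, and so is covered by $C(d)\varepsilon^{1-d}$ balls of radius $(k+1)\varepsilon r$. The same holds with $h$ and $h'$ exchanged.
\end{proof}

The idea in the next lemma, of perturbing a density on one piece of a preimage while keeping it continuous on the others, is from \cite{DKK}.

\begin{lemma}\label{lem:phi}
There is a measurable $\varphi\colon\R^d\to[0,1]$, vanishing outside $Q$, with the following property. For every ball $U\subseteq Q$, every $\eta>0$ and every finite family $\mathcal H$ of Lipschitz injections $U\to\R^d$, there are cubes $S,S'\subseteq U$ of equal size such that
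\begin{align}
\int_S(1-\varphi)\leq\eta\leb(S),\qquad \int_{S'}\varphi&\leq\eta\leb(S),\label{eq:p1}\\
|\leb(h(S))-\leb(h(S'))|&\leq\eta\leb(S)\quad\text{for all }h\in\mathcal H,\label{eq:p2}\\
\Big|\int_{h(S)}\varphi-\int_{h(S')}\varphi\Big|&\leq\eta\leb(S)\quad\text{for all }h\in\mathcal H\text{ with }h(U)\cap U=\varnothing.\label{eq:p3}
\end{align}
\end{lemma}
\begin{proof}
The measurable functions $\R^d\to[0,1]$ vanishing outside $Q$ form a complete metric space $\mathcal B$ under the $L^1$ norm, in which the continuous functions are dense. For $k\in\N$ and a ball $U\subseteq Q$ with rational centre and radius, let $\mathcal G(U,k)$ be the set of $\varphi\in\mathcal B$ satisfying the conclusion for $U$, $\eta=1/k$ and all families of at most $k$ injections which are $k$-Lipschitz. A function lying in every $\mathcal G(U,k)$ is as required. By Baire's theorem, it suffices to show that $\mathcal G(U,k)$ has dense interior.

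Let $\varphi_0\in\mathcal B$ be continuous. Choose $\varepsilon>0$ with $(C(d,k)+2k^d)\varepsilon\leq\eta/2$. Let $U'\subseteq U$ be a ball so small that $\varphi_0$ oscillates by at most $\varepsilon$ on every set of diameter at most $k\operatorname{diam}U'$. Apply Lemma~\ref{lem:rows} to $U'$, $L=k^2$ and $\varepsilon$, and put $\varphi_1=1_E$ on $U'$ and $\varphi_1=\varphi_0$ elsewhere. Then $\|\varphi_1-\varphi_0\|_1\leq\leb(U')$, which can be made as small as we wish.

Given $\mathcal H$, apply Lemma~\ref{lem:rows}(ii) to $H=(h)_{h\in\mathcal H}$, obtaining $S$, $S'=S+v$ and $w=(w_h)_{h\in\mathcal H}$. Lemma~\ref{lem:volume}, applied to $h$ and $h(\cdot+v)-w_h$, bounds the left side of \eqref{eq:p2} by $C(d,k)\varepsilon\leb(S)$. If $h(U)\cap U=\varnothing$, then on $h(U')$ the function $\varphi_1=\varphi_0$ is within $\varepsilon$ of a constant in $[0,1]$. Hence
\[
\Big|\int_{h(S)}\varphi_1-\int_{h(S')}\varphi_1\Big|\leq|\leb(h(S))-\leb(h(S'))|+2k^d\varepsilon\leb(S).
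\]
Together with Lemma~\ref{lem:rows}(i), this shows that $\varphi_1$ satisfies \eqref{eq:p1}--\eqref{eq:p3} with $\eta/2$ in place of $\eta$. The finite family $\mathcal P$ does not depend on $\mathcal H$. So $\mathcal G(U,k)$ contains every $\varphi\in\mathcal B$ with $\|\varphi-\varphi_1\|_1<\frac\eta4\min_{(S,S')\in\mathcal P}\leb(S)$.
\end{proof}

\begin{lemma}\label{lem:branches}
Let finitely many Lipschitz regular mappings $\R^d\to\R^d$ be given. Every non-empty open set contains a ball $V$ with the following property. For each given mapping $F$ there is a finite, possibly empty, family of bi-Lipschitz mappings $h\colon V\to\R^d$ with disjoint open images, called the \emph{branches} of $F$, such that $F^{-1}(A)=\bigcup_hh(A)$ for all $A\subseteq V$. In particular, for every density $\sigma$ and Borel set $A\subseteq V$,
\begin{equation}\label{eq:branches}
F\#(\sigma\leb)(A)=\sum_h\int_{h(A)}\sigma .
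\end{equation}
\end{lemma}
\begin{proof}
The property passes to smaller balls, so we may treat the mappings one at a time. Let $V_0$ be a ball and $U=F^{-1}(V_0)$. If $U$ is empty, take $V=V_0$. Otherwise apply Proposition~\ref{prop:DKK} to $F|_{\overline U}$. The resulting open set $O$ lies in $\overline{V_0}$, hence in $V_0$, so its full preimage under $F$ lies in $U$. Any ball $V\subseteq O$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $\varphi$ be given by Lemma~\ref{lem:phi}.

(i) Suppose that the two measures agree on $B(0,1)$. Since $F_1(0)=0$, the open set $Q\cap F_1^{-1}(B(0,1))$ is non-empty. By Proposition~\ref{prop:DKK}, applied to a closed ball inside it, its image under $F_1$ has an interior point. So Lemma~\ref{lem:branches} gives a ball $V\subseteq F_1(Q)\cap B(0,1)$ over which all the $F_i$ and $G_j$ split into branches.

Shrink $V$ so that some branch $h_0$ of $F_1$ maps $V$ into $Q$. Branches are homeomorphisms onto open sets. So after finitely many further shrinkings, each flat density is constant on the image of each branch of the corresponding mapping. If $\sigma_i=\rho(\cdot+v)$, then a branch $h$ of $F_i$ contributes to \eqref{eq:branches} the amount
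\[
a\leb(\tilde h(A))-b\int_{\tilde h(A)}\varphi,\qquad\text{where }\tilde h=h+v.
\]
Such terms, which include that of $h_0$ with $v=0$, occur on only one side of the assumed equality. We can therefore rearrange it as
\begin{equation}\label{eq:local}
b\sum_{j=0}^p\int_{h_j(A)}\varphi=\sum_{j=0}^qc_j\leb(h_j(A))\qquad\text{for all Borel }A\subseteq V,
\end{equation}
where $0\leq p\leq q$, $c_j\in\R$ and the $h_j\colon V\to\R^d$ are bi-Lipschitz.

For $j=1,\dots,p$ in turn, if $h_j$ differs from $h_0$ at some point of the current ball $V$, replace $V$ by a ball around that point so small that $h_j(V)\cap h_0(V)=\varnothing$. Now choose a ball $U\subseteq h_0(V)$ and put $g_j=h_j\circ h_0^{-1}|_U$. For each $j\leq p$, either $g_j$ is the identity or $g_j(U)\cap U=\varnothing$.

Let $\eta\in(0,\frac12)$, and let $S,S'$ be given by Lemma~\ref{lem:phi} for $\mathcal H=\{g_0,\dots,g_q\}$. Subtract \eqref{eq:local} for $A=h_0^{-1}(S')$ from \eqref{eq:local} for $A=h_0^{-1}(S)$. On the left, each index with $g_j$ the identity contributes at least $b(1-2\eta)\leb(S)$ by \eqref{eq:p1}, and $j=0$ is such an index. Every other index contributes at least $-b\eta\leb(S)$ by \eqref{eq:p3}. Estimating the right side by \eqref{eq:p2}, we get
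\[
b(1-2\eta)-bp\eta\leq\eta\sum_{j=0}^q|c_j|.
\]
This is false for small $\eta$.

(ii) Take $V\subseteq Q\cap B(0,1)$ as in Lemma~\ref{lem:branches}. List the branches of all the $F_i$ as $h_1,\dots,h_q$ and put $\nu(A)=\sum_j\leb(h_j(A))$. By \eqref{eq:branches}, $m\nu\leq\rho\leb\leq M\nu$ on $V$. For $\eta>0$, the cubes $S,S'\subseteq V$ given by Lemma~\ref{lem:phi} for $\{h_1,\dots,h_q\}$ satisfy
\[
(a-b\eta)\leb(S)\leq\int_{S'}\rho\leq M\nu(S)+Mq\eta\leb(S)\leq\Big(\frac Mm(a-b+b\eta)+Mq\eta\Big)\leb(S).
\]
Divide by $\leb(S)$ and let $\eta\to0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:model} and \ref{thm:any}}\label{sec:sets}
For the rest of the paper $\varphi$ is the function from Theorem~\ref{thm:density}. We first combine the two preceding sections.

\begin{cor}\label{cor:obstruction}
Let $a>b>0$ and let $(X_n,T_n)$ and $(Y_n,T_n)$ be scaled sequences such that $\rho=a-b\varphi$ is a limit density of $(Y_n,T_n)$.
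\begin{enumerate}[(i)]
\item Suppose that every limit density of $(X_n,T_n)$ is flat, and that every limit density of $(Y_n,T_n)$ is flat or a translate of $\rho$. Then there do not exist $1$-separated sets $Z_n\subset\R^d$ and bijections $f_n\colon Y_n\to Z_n$, $g_n\colon X_n\to Z_n$ with uniformly bounded Lipschitz constants.
\item Suppose that all limit densities of $(X_n,T_n)$ take values in $[m,M]$, where $m>0$ and $\frac Mm<\frac a{a-b}$. Then there do not exist bijections $g_n\colon X_n\to Y_n$ with uniformly bounded Lipschitz constants.
\end{enumerate}
\end{cor}
\begin{proof}
By (L2), after passing to a subsequence there are $y_n\in Y_n$ with $\mu(Y_n,y_n,T_n)\to\rho\leb$. Suppose that the bijections exist.

For (i), let $z_n=f_n(y_n)$ and $x_n=g_n^{-1}(z_n)$. By (L1) we may assume that $\mu(X_n,x_n,T_n)$ converges and that $\mu(Z_n,z_n,T_n)\to\tau\leb$. Theorem~\ref{thm:sheets}, applied to $(f_n)$ and to $(g_n)$, gives two expressions for $\tau\leb$ on $B(0,1)$. Their equality contradicts Theorem~\ref{thm:density}(i).

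For (ii), let $x_n=g_n^{-1}(y_n)$ and assume again that $\mu(X_n,x_n,T_n)$ converges. Theorem~\ref{thm:sheets}, applied to $(g_n)$ with $\tau=\rho$, contradicts Theorem~\ref{thm:density}(ii).
\end{proof}

\subsection{Cut-and-project sets}
Fix $\alpha$ as in Theorem~\ref{thm:model} and write $\Lambda=\Lambda_\alpha$. We need two facts.
\begin{enumerate}[(W1)]
\item If $W\subseteq\T$ has null boundary, then $\Lambda(W)$ has uniform density equal to the measure of $W$. If $W$ has non-empty interior, then $\Lambda(W)$ is a Delone set.
\item For every $s>0$, the set $\Lambda(J)$ is $s$-separated for all sufficiently short arcs $J$.
\end{enumerate}
The first follows by applying, on each line parallel to $e_1$, the equidistribution of the rotation by $\alpha_1$, which is uniform in the starting point. The second holds because $\theta(z)\neq0$ for each of the finitely many $z\in\Z^d$ with $0<\|z\|<s$.

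As in \cite{H1}, we exclude one Lipschitz constant at a time, using pieces of the window that shrink to a point. Our pieces are small neighbourhoods of $\theta(P)$ for finite sets $P$, and this choice requires no further condition on $\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:model}]
Fix $\xi\in\T\setminus\theta(\Z^d)$. We construct open arcs $J_1\supseteq J_2\supseteq\cdots$ centred at $\xi$, with $J_n$ of length at most $2^{-n}$, and sets $O_n$ with $\overline{O_n}\subseteq J_n\setminus\overline{J_{n+1}}$. Each $O_n$ will be a finite union of open arcs with disjoint closures and with endpoints outside $\theta(\Z^d)$. For $A\subseteq\N$ we write
\[
W_A=\T\setminus\bigcup_{n\in A}O_n,\qquad Y_A=\Lambda(W_A).
\]

Let $J_1$ have length $\frac12$, and suppose that $J_n$ and $O_1,\dots,O_{n-1}$ have been chosen. Take an open arc $I$ with $\overline I\subseteq J_n\setminus\{\xi\}$, and let $b>0$ be its length. By (W1) and Lemma~\ref{lem:encode}, there are sets $P_T\subseteq\Lambda(I)\cap[0,T]^d$ with $\mu(P_T,0,T)\to b\varphi\leb$.

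For each $T\in\N$ choose an open arc $K_T$ centred at $0$, so short that $\Lambda(K_T)$ is $T^2$-separated and the arcs $\theta(p)+K_T$, $p\in P_T$, have disjoint closures contained in $I$. By avoiding countably many lengths, we keep their endpoints outside $\theta(\Z^d)$. Let $O^T$ be the union of these arcs. Since $\theta$ is a homomorphism,
\begin{equation}\label{eq:copies}
\Lambda(O^T)=P_T+\Lambda(K_T).
\end{equation}
Also choose an open arc $J^T\subseteq J_n$ centred at $\xi$, of length at most $2^{-n-1}$, such that $\overline{J^T}\cap\overline I=\varnothing$ and $\Lambda(J^T)$ is $T$-separated.

\begin{claim}\label{claim:stage}
There is $T\in\N$ such that for all $A,B\subseteq[n-1]$ and all $D,D'\subseteq\Lambda(J^T)$, the sets
\[
Y_A\setminus(\Lambda(O^T)\cup D)\qquad\text{and}\qquad Y_B\setminus D'
\]
do not admit $n$-Lipschitz bijections onto a common $1$-separated subset of $\R^d$.
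\end{claim}
\begin{proof}
Otherwise the statement fails for infinitely many $T$ with the same $A$ and $B$. We consider only these $T$, and call the two sets witnessing the failure $Y^T$ and $X^T$ respectively. Both lie between $\Lambda(\T\setminus J_1)$ and $\Z^d$, so $(Y^T,T)$ and $(X^T,T)$ are scaled sequences. By (L3), the sets $D$ and $D'$ do not affect their limit densities. By (W1), the only limit density of $(X^T,T)$ is therefore a constant.

Since $W_A\supseteq J_n$, the set $Y_A$ contains $\Lambda(O^T)$ and has a uniform density $a>b$. Given points $x_T\in\R^d$, let $\lambda_T$ be a point of $\Lambda(K_T)$ nearest to $x_T$. All other points of $\Lambda(K_T)$ are at distance at least $T^2/2$ from $x_T$. So among the translates of $P_T$ in \eqref{eq:copies}, only $\lambda_T+P_T$ can affect a limit of $\mu(Y^T,x_T,T)$.

Every subsequence has a further subsequence along which $(x_T-\lambda_T)/T$ either tends to infinity or converges to some $v$. The limit density is $a$ in the first case and, by (L2), $a-b\varphi(\cdot+v)$ in the second. The choice $x_T=0$ gives $a-b\varphi$ itself. This contradicts Corollary~\ref{cor:obstruction}(i).
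\end{proof}

For this $T$ put $O_n=O^T$ and $J_{n+1}=J^T$. The claim with $A=B$ and $D=D'$ shows that $O_n\neq\varnothing$. This completes the construction.

Let $A,B\subseteq\N$ and $n\in A\setminus B$. All the sets $O_m$ with $m>n$ lie in $J_{n+1}$. Hence $Y_A$ and $Y_B$ have the form considered in Claim~\ref{claim:stage}, and admit no $n$-Lipschitz bijections onto a common $1$-separated set. Any uniformly discrete set becomes $1$-separated after a dilation. It follows that $Y_A$ and $Y_B$ are incompatible whenever the symmetric difference of $A$ and $B$ is infinite. Partition $\N$ into infinitely many infinite sets, and let $A$ range over all unions of these. This gives continuum many pairwise incompatible sets $Y_A$, one of which is $Y_\varnothing=\Z^d$.

For $A\neq\varnothing$, the arcs removed to form $W_A$ have disjoint closures and can accumulate only at $\xi$. So $\partial W_A$ consists of their endpoints and possibly $\xi$. Each endpoint is adjacent to an arc contained in $W_A$, and if $\xi\in\partial W_A$ then $\xi$ is a limit of endpoints. Thus $W_A$ is a regular window.

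Finally, we recall the standard argument for the last assertion. Let $z_0\in\Z^d$ and $r>0$. The set of $z\in\Z^d$ for which $Y_A-z$ and $Y_A-z_0$ agree on $B(0,r)$ equals $\Lambda(W')$, where $W'$ is a finite intersection of translates of $W_A$ and $\T\setminus W_A$ by elements of $\theta(\Z^d)$. The boundary of $W'$ is countable and misses $\theta(\Z^d)$, so $\theta(z_0)$ is an interior point of $W'$. By (W1), $\Lambda(W')$ is a Delone set with a uniform density. This says that $Y_A$ is repetitive and has uniform patch frequencies.
\end{proof}

\subsection{Comparison with an arbitrary Delone set}
\begin{proof}[Proof of Theorem \ref{thm:any}]
By (L1) there are $0<m\leq M$ such that, for any $T_n\to\infty$, all limit densities of $(X,T_n)$ take values in $[m,M]$. Choose $q\in\N$ with $q^d>M/m$. The set $\Gamma=\Z^d\setminus q\Z^d$ has uniform density $b=1-q^{-d}$. Put $\rho=1-b\varphi$.

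Let $E_n$ be as in Lemma~\ref{lem:encode}(i) and put $H_n=T_n(e_1+E_n)$. We choose $T_n$ increasing so fast that:
\begin{enumerate}[(a)]
\item $T_{n+1}\geq(n+3)T_n$;
\item distinct parallel hyperplanes containing $(d-1)$-dimensional faces of the cubes of $H_{n+1}$ are more than $nT_n$ apart;
\item $\mu(\Gamma\cap H_n,T_ne_1,T_n)\to b\varphi\leb$.
\end{enumerate}
Define
\[
Y^0=\Z^d\setminus\bigcup_{n\text{ even}}(\Gamma\cap H_n),\qquad Y^1=\Z^d\setminus\bigcup_{n\text{ odd}}(\Gamma\cap H_n).
\]
Both sets contain $q\Z^d$, so they are Delone sets.

We determine the limit densities of $(Y^i,T_n)$. Given points $x_n$, let $C_n$ be the cube with centre $x_n$ and sidelength $nT_n$. Only the points in $C_n$ affect the limit. The sets $H_j$ with $j<n$ lie in $[0,2T_{n-1}]^d$ and do not affect it either. By (a), $C_n$ meets at most one $H_j$ with $j\geq n$. Considering only those $j\geq n$ with the parity of $i$, and passing to a subsequence, we may assume that one of the following holds for all $n$.
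\begin{itemize}
\item $C_n$ meets no such $H_j$. Then the limit density is $1$.
\item $C_n$ meets $H_n$, and $n$ has the parity of $i$. By (c) and (L2), the limit density is $1$ or a translate of $\rho$. It is $\rho$ if $x_n=T_ne_1$.
\item $C_n$ meets $H_j$ for some $j>n$. By (b), at most one hyperplane in each coordinate direction is needed to cut $C_n$ into boxes whose interiors lie inside or outside $H_j$. Along a subsequence, each rescaled hyperplane converges or tends to infinity, and the type of each box is fixed. The limit density then equals $1$ or $1-b$ on each component of the complement of at most $d$ hyperplanes, so it is flat.
\end{itemize}
Thus $\rho$ is a limit density of both $(Y^0,T_n)$ and $(Y^1,T_n)$. As $1/(1-b)=q^d>M/m$, Corollary~\ref{cor:obstruction}(ii) excludes Lipschitz bijections $X\to Y^0$ and $X\to Y^1$.

Along even $n$, all limit densities of $(Y^1,T_n)$ are flat, while those of $(Y^0,T_n)$ include $\rho$ and are flat or translates of $\rho$. By Corollary~\ref{cor:obstruction}(i), $Y^0$ and $Y^1$ are incompatible. So at least one of them has no Lipschitz bijection onto $X$, and we take that one as $Y$.
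\end{proof}

\section{Bijections which fold distant points towards the origin}\label{sec:fold}
\subsection{A Delone set which is Lipschitz rectifiable in one direction only}
We delete points from $\Z^d$ according to $\varphi$, and add compensating points far away, where a fold will place them over the holes. The fold is a variant of the `stretch and $3$-fold' mapping of \cite{BD}.

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Let $P_T$ be given by Lemma~\ref{lem:encode} for $\Gamma=\{z\in\Z^d:z_2\text{ is odd}\}$, and put $\rho=1-\varphi/2$. Starting from $s_1=0$, let
\[
T_n=n(s_n+1),\qquad N_n=(n+1)T_n,\qquad s_{n+1}=s_n+N_n.
\]
Define $\gamma\colon\Z\to\Z$ by $\gamma(u)=\lceil u/3\rceil$ for $u\leq0$ and
\[
\gamma(3s_n+j)=\gamma(3s_n+2N_n+1-j)=\gamma(3s_n+2N_n+j)=s_n+j,\qquad n\in\N,\ j\in[N_n].
\]
Then $\gamma$ is $1$-Lipschitz and every integer has exactly three preimages. The points of $D_n=(3s_n+1)e_1+P_{T_n}$ have first coordinate in $3s_n+[N_n]$. Let $D_n'$ be the image of $D_n$ under the reflection $3s_n+j\mapsto3s_n+2N_n+1-j$ of the first coordinate, and put
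\[
Y=\Big(\Z^d\setminus\bigcup_nD_n\Big)\cup\bigcup_n\big(D_n'+\tfrac12e_1\big).
\]
This set is $\frac12$-separated and contains $2\Z^d$, so it is a Delone set.

The mapping $y\mapsto(\gamma(\lfloor y_1\rfloor),y_2,\dots,y_d)$ takes the same value at each deleted point as at the corresponding added point. So every point of $\Z^d$ has exactly three preimages in $Y$. Label the points of each fibre by $\ell(y)\in\{0,1,2\}$. Then
\[
y\mapsto\big(3\gamma(\lfloor y_1\rfloor)+\ell(y),y_2,\dots,y_d\big)
\]
is a bijection $Y\to\Z^d$. It is Lipschitz because $\gamma$ is Lipschitz and $Y$ is uniformly discrete.

The changes with index less than $n$ lie in the slab $0\leq y_1\leq3s_n+1$, and $(3s_n+1)/T_n\to0$. The set $D_n'$ and all later changes lie in the half-space $y_1\geq N_n$, and $N_n/T_n\to\infty$. Hence $\mu(Y,y,T_n)\to\rho\leb$ for every fixed $y\in Y$. Corollary~\ref{cor:obstruction}(ii), with $m=M=1$, excludes Lipschitz bijections $\Z^d\to Y$.

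Suppose that a Lipschitz bijection $f\colon Y\to\Z^d$ is co-Lipschitz at $f(y)$. Then Theorem~\ref{thm:sheets} applies with $f_n=f$, $x_n=y$ and $k=1$. It gives a Lipschitz regular $F_1$ with $F_1(0)=0$ and $F_1\#(\rho\leb)=\leb$ on $B(0,1)$. This contradicts Theorem~\ref{thm:density}(i), with $G_1$ the identity and $\tau_1=1$.
\end{proof}

\subsection{Homogeneous bijections between arbitrary Delone sets}
Any modulus with $\omega(t)/t\to\infty$ allows an injection to return near the origin along a sparse sequence of points. We use those points to cover everything that the injection misses.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose first that $\omega(t_k)/t_k$ is bounded along some sequence $t_k\to0^+$. Taking $R=\|x-y\|/t_k$ with $k$ large shows that every $\omega$-homogeneous mapping is Lipschitz. So Theorem~\ref{thm:main} gives the required set.

Now let $\omega(t)/t\to\infty$. Choose $\delta_j\in(0,1]$ with $\delta_{j+1}\leq\delta_j/2$ and $\omega(t)\geq jt$ on $[0,\delta_j]$. Define
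\[
\Omega_R(u)=2u+\sum_{j\in\N}\min\{u,R\delta_j\},\qquad u\geq0,\ R>0.
\]
This function is non-decreasing in $R$. As a function of $u$ it is subadditive and increases with slope at least $2$. Moreover $\Omega_{\lambda R}(\lambda u)=\lambda\Omega_R(u)$, and $\Omega_R(1)\to\infty$ as $R\to\infty$.

Call a mapping $f$ \emph{tame} if there is $C$ such that $\|f(x)-f(y)\|\leq C\Omega_R(\|x-y\|)$ for all $R>0$ and all $x,y\in B(0,R)$ in its domain. For $\delta_{j+1}<t\leq\delta_j$ we have $\Omega_1(t)\leq(j+4)t\leq5\omega(t)$. For $\delta_1<t<2$ we have $\Omega_1(t)\leq6\leq6\omega(t)/\delta_1$. Since $\Omega_R(u)=R\Omega_1(u/R)$, tame mappings are $\omega$-homogeneous. We also note:
\begin{itemize}
\item[$(*)$] If $f$ is tame on a $1$-separated set and $\|g-f\|\leq C\Omega_R(1)$ on $B(0,R)$ for all $R$, then $g$ is tame.
\end{itemize}

\paragraph{Step 1: an injection of $\Z$.}
Let $t_0=0$ and $t_1=1$, and for $n\geq1$ choose integers $t_{n+1}\geq4t_n$ with $\Omega_{t_{n+1}}(1)\geq2t_n$. Then $\Omega_{t_n}(1)\geq n$ for all $n\geq1$. Put
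\[
\gamma_0(u)=\min\Big\{u,\ \inf_{n\geq1}\Omega_{t_n}(|u-t_n|)\Big\},\qquad u\in\Z.
\]
The intervals $I_n=(t_n/2,2t_n)$ are disjoint, and for $u\notin I_n$ we have $\Omega_{t_n}(|u-t_n|)\geq2|u-t_n|\geq u$. So on $(-R,R)$ only the indices with $t_n\leq2R$ matter. By subadditivity,
\[
|\gamma_0(u)-\gamma_0(u')|\leq\Omega_{2R}(|u-u'|)\leq2\Omega_R(|u-u'|)\qquad\text{for }|u|,|u'|<R.
\]
Thus $\gamma_0$ is tame. Define $\gamma\colon\Z\to\Z$ by
\[
\gamma(u)=\begin{cases}
4u&\text{if }\gamma_0(u)=u,\\
4\lfloor\gamma_0(u)\rfloor+1&\text{if }\gamma_0(u)<u,\ u\in I_n,\ u<t_n,\\
4\lfloor\gamma_0(u)\rfloor+2&\text{if }\gamma_0(u)<u,\ u\in I_n,\ u>t_n,\\
4n+3&\text{if }u=t_n,\ n\geq1.
\end{cases}
\]
In the two middle cases, $\gamma_0(u)=\Omega_{t_n}(|u-t_n|)$ lies in $[2t_{n-1},2t_n)$. So $\lfloor\gamma_0(u)\rfloor$ determines $n$, and then determines $|u-t_n|$ because of the slope bound. Hence $\gamma$ is injective. It is tame by $(*)$, applied with $f=4\gamma_0$, and $\gamma(t_n)\leq7\Omega_{t_n}(1)$.

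\paragraph{Step 2: an injection $X\to Y$.}
Dilating the domain preserves $\omega$-homogeneity, so we may assume that $X$ is $2\sqrt d$-separated. Rounding each coordinate towards zero defines a $2$-Lipschitz injection $\iota\colon X\to\Z^d$ with $\|\iota(x)\|\leq\|x\|$. If $r$ is the covering radius of $Y$, choosing $\pi(z)\in Y$ within distance $r$ of $3rz$ defines a Lipschitz injection $\pi\colon\Z^d\to Y$. Let $\Phi(z)=(\gamma(z_1),z_2,\dots,z_d)$. Then $f_0=\pi\circ\Phi\circ\iota$ is a tame injection $X\to Y$.

Let $x_n$ be a point of $X$ nearest to $t_ne_1$. For some $n_0$, the points $x_n$ with $n\geq n_0$ are distinct and satisfy $t_n/2\leq\|x_n\|<2t_n$. The distances $\|\iota(x_n)-t_ne_1\|$ are bounded. Since $\Phi$ is tame and $\|\Phi(t_ne_1)\|\leq7\Omega_{t_n}(1)$, there is $C$ with
\[
\|f_0(x_n)\|\leq C\Omega_{t_n}(1)\qquad\text{for all }n\geq n_0.
\]

\paragraph{Step 3: surjectivity.}
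The set $Y'=Y\setminus f_0(X\setminus\{x_n:n\geq n_0\})$ contains the distinct points $f_0(x_n)$, $n\geq n_0$. Enumerate $Y'$ as $y_{n_0},y_{n_0+1},\dots$ in order of non-decreasing norm. Then
\[
\|y_n\|\leq\max_{n_0\leq j\leq n}\|f_0(x_j)\|\leq C\Omega_{t_n}(1).
\]
Put $f(x_n)=y_n$ for $n\geq n_0$ and $f=f_0$ elsewhere. Then $f\colon X\to Y$ is a bijection. If $n\geq n_0$ and $x_n\in B(0,R)$, then $t_n\leq2R$, so $\|f(x_n)-f_0(x_n)\|\leq4C\Omega_R(1)$. By $(*)$, $f$ is tame and hence $\omega$-homogeneous.
\end{proof}

\end{document}
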